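\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\DP}{\mathrm{DP}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}

\title{\textbf{On a Zero-One Law for the Tail Index of\\ Bayesian Kernel Mixture Models}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Lin and Dunson showed that location-scale mixtures driven by a normalized random measure have an almost surely constant tail index, so that their posteriors cannot estimate it. Their proof combines growth theorems for subordinators with moment inequalities, and needs symmetry and tail conditions on the base measure. We prove the theorem in two paragraphs from Kolmogorov's zero-one law, with no condition on the base measure or the kernel. This also settles the cases they left open. We then turn to their positive results. The existence of uniform tests has a short proof under fewer assumptions. The consistency theorems deduced from it are false as stated: we give counterexamples, and prove corrected versions under a prior mass condition.
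\end{abstract}

\section{Introduction}
In applications such as insurance and hydrology, a density estimate is judged by its tail as well as by its bulk. Bayesian density estimation commonly relies on kernel mixtures, with a mixing measure that is finite \citep{RicGre97}, a Dirichlet process (DP, \citealt{Fer73}), or a more general normalized random measure with independent increments (NRMI, \citealt{Regetal03}), such as the normalized generalized gamma process (NGGP, \citealt{Lijetal07}). Two densities can be close in $L_1$ and still decay at different polynomial rates. Consistency of the density estimate therefore does not tell us whether these models learn the exponent of decay, known as the tail index.

This question was taken up by \citet{LLD19}, henceforth LLD, whose theorems we number as in the arXiv version. Their central result, Theorem 3, is negative: under a location-scale NRMI mixture prior the tail index takes a single value almost surely, provided that the base measure is symmetric in the location and that each of its marginals is either sufficiently heavy tailed or sufficiently thin tailed. Their proof represents the marginals of the mixing measure by subordinators, applies the upper and lower function theorems of \citet{Fri67} and \citet{FriPru71}, and transfers the outcome to the mixture through three moment inequalities and a case analysis. Separate calculations then verify the hypotheses for the DP and the NGGP (their Theorems 4 and 5).

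The current paper gives a proof that uses none of these steps. Deleting finitely many components of a location-scale mixture does not change its tail index. The index is therefore determined by the arbitrarily small jumps of a Poisson process, and Kolmogorov's zero-one law makes it constant. The argument never computes the index, which is why it needs no hypothesis on the base measure.

The closest related work also proceeds through sample path estimates. \citet{DosSel82} found envelopes for the tails of the DP. \citet{Paletal22} found envelopes for the NGGP, and used them to obtain the tail index of NGGP scale mixtures with a regularly varying base measure, partly answering a question of LLD. On the positive side, \citet{Toketal22} obtained contraction rates for the tail index in a semiparametric model, for which they prove a quantitative prior mass bound.

LLD also state positive results, and we account for these too. We reprove their theorem on the existence of tests (Theorem 7) at full strength. Their consistency statements (Theorems 6, 8 and 10) admit counterexamples, so our versions of them carry additional hypotheses.

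Section \ref{prelim} fixes notation. Section \ref{lsm} contains the main theorem and a formula for the constant. Section \ref{suff} treats tests and consistency, including Pareto mixtures, and is independent of Section \ref{lsm}. Section \ref{disc} is a discussion, and all proofs are in Appendix A.

\section{Preliminaries on Tail Index and Posterior Consistency}\label{prelim}
\subsection{Tail Index of a Finite Measure}
For a nonzero finite measure $M$ on $\mathbb{R}$, write $\overline M(x)=M(x,+\infty)$. As in LLD, the right tail index is
\[
\alpha_+(M)=\liminf_{x\to+\infty}\frac{-\log \overline M(x)}{\log x}\in[0,+\infty],
\]
where $-\log 0=+\infty$. Because $\overline M$ is monotone, the $\liminf$ may be taken along the integers, so $\alpha_+(M)$ is a measurable function of $M$. We identify a distribution with its cdf, and write $\alpha_+(Z)$ for the index of the law of a random variable $Z$. Left tails are handled by reflection.

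\subsection{Posterior Consistency}
Let ${\bf X}^n=(X_1,\ldots,X_n)$ be an i.i.d.\ sample from $F_0$, with density $f_0$ and index $\alpha_0=\alpha_+(F_0)\in(0,+\infty)$. A prior $\Pi_n$ on densities, which may depend on $n$, gives the posterior $\Pi_n(\ud f|{\bf X}^n)\propto\prod_{i}f(X_i)\,\Pi_n(\ud f)$. It is \emph{consistent for the tail index} if, for each $\epsilon>0$,
\[
\Pi_n\big(|\alpha_+(F)-\alpha_0|\geq\epsilon\,\big|\,{\bf X}^n\big)\to0\quad\text{in $P_{F_0}$-probability}.
\]

\section{Zero-One Law for Location-Scale Mixture Models}\label{lsm}
Let $K$ be a cdf with density $k$, and put $K_\theta(x)=K((x-\mu)/\sigma)$ for $\theta=(\mu,\sigma)\in\mathbb{R}\times(0,+\infty)$. We consider
\begin{equation}\label{model}
F=\int K_\theta\,\ud G(\theta),\qquad G=\frac{\sum_i v_i\delta_{\theta_i}}{\sum_i v_i},
\end{equation}
where $G$ is a homogeneous NRMI. This means that the points $(v_i,\theta_i)$ form a Poisson process with intensity $\rho(\ud v)G_0(\ud\theta)$, where the base measure $G_0$ is a probability measure and the measure $\rho$ on $(0,+\infty)$ satisfies
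\begin{equation}\label{levy}
\rho(0,+\infty)=+\infty,\qquad \int_0^\infty(1-e^{-v})\rho(\ud v)<+\infty.
\end{equation}
These are the usual conditions ensuring $0<\sum_iv_i<+\infty$ a.s. The DP corresponds to $\rho(\ud v)=av^{-1}e^{-v}\ud v$, and the NGGP to $\rho(\ud v)=\frac{a}{\Gamma(1-\kappa)}v^{-1-\kappa}e^{-\tau v}\ud v$, with $a>0$, $0<\kappa<1$ and $\tau\geq0$.

\begin{theorem}\label{main}
For every kernel $K$, every base measure $G_0$ and every $\rho$ satisfying \eqref{levy}, there is a constant $\alpha^*\in[0,+\infty]$ such that $\alpha_+(F)=\alpha^*$ almost surely in Model \eqref{model}.
\end{theorem}

Theorem \ref{main} contains Theorems 3, 4 and 5 of LLD, each of which reaches the same conclusion under further assumptions. The first paragraph of the proof shows that every finite location-scale mixture has index $\alpha_+(K)$, which is their Theorem 1. Since a posterior is absolutely continuous with respect to its prior, it also gives probability one to $\{\alpha_+(F)=\alpha^*\}$. It is thus inconsistent at every $F_0$ with $\alpha_0\neq\alpha^*$.

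\begin{remark}
The proof applies equally to stick-breaking measures $G=\sum_iV_i\prod_{l<i}(1-V_l)\delta_{\theta_i}$ with independent pairs $(V_i,\theta_i)$ and $0<V_i<1$, such as the Pitman--Yor process. Deleting the first $j$ atoms leaves a multiple of a measure that depends only on the pairs with $i>j$.
\end{remark}

Although Theorem \ref{main} does not require it, the constant can also be found without sample path estimates. Let $\Psi(s)=\int_0^\infty(1-e^{-sv})\rho(\ud v)$ and $x_+=\max(x,0)$. For a measurable real function $g$ of $\theta$, define
\[
\beta(g)=\sup\Big\{m>0:\ \int\Psi(g_+^m)\,\ud G_0<+\infty\Big\},\qquad \sup\emptyset=0.
\]

\begin{theorem}\label{value}
Suppose that $k$ has full support and that the $\mu$-marginal of $G_0$ is symmetric about zero. Then $\alpha^*=\min\{\alpha_+(K),\beta(\mu),\beta(\sigma)\}$.
\end{theorem}

For the DP, $\Psi(s)=a\log(1+s)$. Hence $\alpha^*=\alpha_+(K)$ if $\int\log(1+|\mu|+\sigma)\,\ud G_0$ is finite, and $\alpha^*=0$ otherwise. For the NGGP, $\Psi(s)$ is of order $s^\kappa$ at infinity, so in terms of the marginals of $G_0$,
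\[
\alpha^*=\min\big\{\alpha_+(K),\ \alpha_+(G_{0,\mu})/\kappa,\ \alpha_+(G_{0,\sigma})/\kappa\big\}.
\]
The factor $1/\kappa$ agrees with \citet{Paletal22}. These formulas include both situations left open by LLD: a DP whose base marginals decay like $1/\log x$, and an NGGP with a polynomially decaying base marginal.

\section{Conditions for Tail Index Consistency}\label{suff}
\subsection{Prior Mass and Separation}
Let $\mathcal{K}(r)=\{F:\int f_0\log(f_0/f)<r\}$ be a Kullback--Leibler neighborhood of $F_0$, and let $\|F-F_0\|=\sup_x|F(x)-F_0(x)|$. Call a sequence of sets $\mathcal{F}_n$ a \emph{sieve} if $\Pi_n(\mathcal{F}_n^c)\leq e^{-bn}$ for some $b>0$ and all large $n$. LLD work with two conditions.

\medskip
\noindent (KL) $\liminf_n\Pi_n(\mathcal{K}(r))>0$ for each $r>0$.

\medskip
\noindent (UT) There are a sieve $\mathcal{F}_n$ and tests $\Phi_n$ such that $E_{F_0}\Phi_n\to0$ and, for each $\epsilon>0$, $E_F(1-\Phi_n)\to0$ uniformly over $F\in\mathcal{F}_n$ with $|\alpha_+(F)-\alpha_0|\geq\epsilon$.

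\medskip
\noindent We use instead a prior mass condition in the style of \citet{Ghoetal00}, together with a separation condition.

\medskip
\noindent (PM) For some $c\in(0,1)$ and all large $n$, $\Pi_n(\mathcal{K}(n^{-c}))\geq\exp(-n^{1-c})$.

\medskip
\noindent (S) There is a sieve $\mathcal{F}_n$ such that, for each $c>0$,
\[
\sup\big\{|\alpha_+(F)-\alpha_0|:\ F\in\mathcal{F}_n,\ \|F-F_0\|\leq n^{-c}\big\}\to0.
\]

\begin{theorem}\label{general}
Condition (S) implies (UT). Conditions (S) and (PM) together imply posterior consistency for the tail index.
\end{theorem}

The test in Theorem \ref{general} is the Kolmogorov--Smirnov test, so no tail index estimator has to be analyzed.

\subsection{Existence of Tests and a Counterexample}
Suppose now that $\overline F(x)=x^{-\alpha_+(F)}L_F(x)$, with $0<\alpha_+(F)<+\infty$ and $L_F$ slowly varying, both for $F=F_0$ and for almost all $F$ under the prior. Put $h_F(x)=\alpha_+(F)-xf(x)/\overline F(x)$. Theorem 7 of LLD derives (UT) from the following assumptions, in which $x_0\geq e$, $0<c_L<1$, $\tau_n>0$, and (i)--(iii) are required for all $F$ in a sieve and all large $n$:
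\begin{itemize}
\item[(i)] $L_F(x_0)\geq n^{-c_L}$;
\item[(ii)] $|h_F(x)|\leq B_n(\log x)^{-1-\tau_n}$ for $x\geq x_0$;
\item[(iii)] $\alpha_+(F)\leq\overline\alpha_n$, where $\overline\alpha_n\to\infty$ and $\overline\alpha_n=o(\log n)$;
\item[(iv)] $1/B_n=O(1)$, $\tau_n=O(1)$ and $B_n=o\big(\min(\overline\alpha_n^{-1},\tau_n)\log n\big)$.
\end{itemize}
Only a weak form of (ii) and (iv) is needed.

\begin{theorem}\label{envelope}
Suppose that $|h_F(x)|\leq B_n/\log x$ for all $x\geq x_0$, all $F$ in a sieve and all large $n$, where $B_n=o(\log n)$. Then (S) holds. Hence (UT) holds, and under (PM) the posterior is consistent for the tail index.
\end{theorem}

The proof compares $\overline F$ at the two thresholds $e^s$ and $e^{s+1}$, a device that LLD took from \citet{CarKim15}. Theorems 6 and 8 of LLD claim consistency when (KL) is added to (UT) or to (i)--(iv), respectively. Neither claim holds.

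\begin{prop}\label{counter1}
There are $F_0$ with $\alpha_0=2$ and priors $\Pi_n$ satisfying (KL), (i)--(iv) and (UT), for which the posterior always gives probability one to $\{\alpha_+(F)=1\}$.
\end{prop}

The argument of \citet{Sch65} requires exponentially small testing errors. LLD appeal to the usual way of obtaining them, which repeats a test on blocks of a fixed size. That method needs a fixed alternative, whereas here the alternative grows with the sieve and can approach $F_0$.

\subsection{Example: Mixtures of Paretos}
Let $k(x;u)=ux^{-u-1}$ for $x\geq1$. The Pareto mixture model of LLD is
\begin{equation}\label{parmix}
f(x)=w_1k(x;\alpha_1)+(1-w_1)\int k(x;\alpha_1+u)\,\ud H_1(u),
\end{equation}
with independent $\alpha_1$, $w_1$ and $H_1$. Here $\alpha_1$ follows $G_\alpha$ conditioned on $[0,\overline\alpha_n]$, $w_1$ follows $G_w$ conditioned on $[\underline w_n,1]$, and $H_1$ is a DP or an NGGP with base measure $H_0$. The positive sequences satisfy $\overline\alpha_n\to\infty$ and $\underline w_n\to0$. The support of $G_w$ is $[0,1]$, while $G_\alpha$ and $H_0$ have support $[0,+\infty)$ and no mass at zero. We take the truth to be
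\begin{equation}\label{truth}
f_0(x)=w_0k(x;\alpha_0)+(1-w_0)\int k(x;u)\,\ud H^*(u),
\end{equation}
where $0<w_0\leq1$ and $H^*$ is a probability measure on $(\alpha_0,+\infty)$.

\begin{theorem}\label{pareto}
Consider Model \eqref{parmix} with truth \eqref{truth}, and let $\log(1/\underline w_n)=o(\log n)$.\\
(a) Condition (S) holds, so (PM) suffices for posterior consistency of the tail index.\\
(b) Condition (PM) holds if $H^*$ has compact support in $(\alpha_0,+\infty)$, and $G_\alpha$, $H_0$ and $G_w$ have densities bounded away from zero on compact subsets of $(0,+\infty)$, $(0,+\infty)$ and $(0,1]$, respectively.
\end{theorem}

Theorem 10 of LLD claims consistency with no quantitative lower bound on the prior mass. It covers every Pareto truth, assumes that $\overline\alpha_n/\log n=o(\underline w_n)$, and imposes a decay condition on $H_0$ at zero that is met whenever $H_0(x)\leq x^2$ for $x<1$. These assumptions are not enough.

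\begin{prop}\label{counter2}
Let $f_0=k(\cdot\,;3)$. In Model \eqref{parmix}, let $G_w$ be uniform, $\underline w_n=(\log n)^{-1/3}$, $\overline\alpha_n=(\log n)^{1/2}$ and $H_1\sim\DP(1,H_0)$. There are $G_\alpha$ and a nonatomic $H_0$ as in that model, with $H_0(x)\leq x^2$ for $x<1$, such that $\Pi_n(\alpha_+(F)\geq2\,|\,{\bf X}^n)\to0$ in $P_{F_0}$-probability.
\end{prop}

\section{Discussion}\label{disc}
Location-scale NRMI mixtures fail to learn the tail index for a structural reason: all components have the same index, and the jumps of different sizes are independent. No choice of base measure changes this. Any randomness in the index has to come from hyperpriors on $K$, $\rho$ or $G_0$, as in \citet{Paletal22}, and Theorem \ref{value} shows which hyperparameters matter. For models with a random index, uniform tests alone do not give consistency, because their power must be weighed against the prior mass near the truth. We do not claim that (PM) is the weakest condition for this purpose.

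\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thelemma}{A.\arabic{lemma}}

\section{Technical Proofs}

\noindent{\bf Proof of Theorem \ref{main}:}\\
Multiplying a measure by a positive constant does not change its index. A sum of two nonnegative numbers lies between their maximum and twice their maximum, and $\log((x-\mu)/\sigma)/\log x\to1$ as $x\to+\infty$. Therefore
\begin{equation}\label{rules}
\alpha_+(M+M')=\min\{\alpha_+(M),\alpha_+(M')\},\qquad\alpha_+(K_\theta)=\alpha_+(K).
\end{equation}

For $j\geq1$, let $M_j=\sum_{i:\,v_i\leq1/j}v_iK_{\theta_i}$. By \eqref{levy}, $\rho(0,1/j]=+\infty$ and $\rho(1/j,+\infty)<+\infty$. So, almost surely, $M_j$ keeps at least one term of $\sum_iv_iK_{\theta_i}$ and omits only finitely many. By \eqref{rules}, a kept term forces $\alpha_+(M_j)\leq\alpha_+(K)$, and so restoring the omitted terms, each of index $\alpha_+(K)$, leaves the index unchanged. Thus $\alpha_+(F)=\alpha_+(M_j)$ for all $j$, almost surely. The restrictions of the Poisson process to the strips $\{1/(l+1)<v\leq1/l\}$, $l\geq1$, are independent, and $M_j$ depends only on those with $l\geq j$. Hence $\alpha_+(F)$ agrees almost surely with a tail random variable of an independent sequence. By Kolmogorov's zero-one law, it is almost surely constant. \hfill$\blacksquare$

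\vspace{.6cm}
\noindent{\bf Proof of Theorem \ref{value}:}\\
As in LLD, we use the identity $\alpha_+(Z)=\sup\{m>0:EZ_+^m<+\infty\}$. One inequality is Markov's, and the other follows by integrating the tail. For measurable $\varphi$ with values in $[0,+\infty)$ and $t>0$, the Laplace functional of the Poisson process \citep[Section 3.2]{Kin93} is
\[
E\exp\Big(-t\sum_iv_i\varphi(\theta_i)\Big)=\exp\Big(-\int\Psi(t\varphi)\,\ud G_0\Big).
\]
If $\int\Psi(\varphi)\,\ud G_0=+\infty$, taking $t=1$ shows that the sum is a.s.\ infinite. Otherwise, letting $t\to0$ and using dominated convergence shows that it is a.s.\ finite. This is the criterion of \citet{Regetal03} for the existence of means, found for the DP by \citet{FeiTwe89}. Applying it to $\varphi=g_+^m$ for rational $m$ shows that, almost surely, the law of $g(\theta)$ under $G$ has index $\beta(g)$.

Fix a realization of $G$ for which this holds with $g=\mu$, $-\mu$ and $\sigma$. Then $F$ is the law of $\mu+\sigma Y$, where $(\mu,\sigma)\sim G$ and $Y\sim K$ are independent. The bound $(\mu+\sigma Y)_+^m\leq2^m(\mu_+^m+\sigma^mY_+^m)$ gives $\alpha_+(F)\geq\min\{\alpha_+(K),\beta(\mu),\beta(\sigma)\}$.

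Conversely, $\alpha_+(F)\leq\alpha_+(K)$ by \eqref{rules}. Since $\overline K(1)>0$, the bounds
\[
\overline F(x)\geq\overline K(1)\,G(\mu+\sigma>x)\geq\overline K(1)\,G(\mu>x)
\]
give $\alpha_+(F)\leq\alpha_+(\mu+\sigma)\leq\beta(\mu)$. Finally, $G(\sigma>2x)\leq G(\mu+\sigma>x)+G(-\mu>x)$, and $\beta(-\mu)=\beta(\mu)$ by symmetry. Hence $\beta(\sigma)\geq\min\{\alpha_+(\mu+\sigma),\beta(\mu)\}\geq\alpha_+(F)$. \hfill$\blacksquare$

\vspace{.6cm}
The remaining proofs concern Section \ref{suff}. For the empirical cdf $\widehat F_n$, the Dvoretzky--Kiefer--Wolfowitz inequality \citep{Mas90} states that $P_F(\|\widehat F_n-F\|>t)\leq2e^{-2nt^2}$ for all $F$ and $t>0$. By the triangle inequality, the test $\Phi_n=I(\|\widehat F_n-F_0\|>\delta_n/2)$ satisfies
\begin{equation}\label{dkw}
E_{F_0}\Phi_n\leq2e^{-n\delta_n^2/2},\qquad\sup_{\|F-F_0\|>\delta_n}E_F(1-\Phi_n)\leq2e^{-n\delta_n^2/2}.
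\end{equation}
The next lemma is the standard argument of \citet{Sch65} and \citet{Ghoetal00}, applied to this test.

\begin{lemma}\label{ks}
Suppose that $r_n\to0$, $nr_n\to\infty$ and $\delta_n^2/r_n\to\infty$. Suppose also that $\Pi_n(\mathcal{K}(r_n))\geq e^{-nr_n}$ and $\Pi_n(A_n)\leq e^{-bn}$ for some $b>0$ and all large $n$. Then the posterior mass of $A_n'=A_n\cup\{\|F-F_0\|>\delta_n\}$ tends to zero in $P_{F_0}$-probability.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{ks}:}\\
Let $R=\prod_i(f/f_0)(X_i)$. Since $E_{F_0}(\log R)_+\leq E_{F_0}R\leq1$, each $F\in\mathcal{K}(r_n)$ has $E_{F_0}(-\log R)_+\leq nr_n+1$. Let $\Pi_n'$ be the prior conditioned on $\mathcal{K}(r_n)$. The inequalities of Jensen and Markov give
\[
-\log\int R\,\ud\Pi_n\leq nr_n+\int(-\log R)_+\,\ud\Pi_n'=O_P(nr_n).
\]
The posterior mass of $A_n'$ is at most $\Phi_n+T_n/\int R\,\ud\Pi_n$, where $T_n=(1-\Phi_n)\int_{A_n'}R\,\ud\Pi_n$. By \eqref{dkw} and Fubini's theorem, $E_{F_0}\Phi_n\to0$ and $E_{F_0}T_n\leq e^{-bn}+2e^{-n\delta_n^2/2}$. Both $bn$ and $n\delta_n^2$ are of larger order than $nr_n$, and the conclusion follows. \hfill$\blacksquare$

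\vspace{.6cm}
\noindent{\bf Proof of Theorem \ref{general}:}\\
Let $\delta_n=n^{-c/4}$ with $c\in(0,1)$, and fix $\epsilon>0$. By (S), for large $n$ every $F\in\mathcal{F}_n$ with $|\alpha_+(F)-\alpha_0|\geq\epsilon$ has $\|F-F_0\|>\delta_n$. So \eqref{dkw} gives (UT). If (PM) holds with this $c$, Lemma \ref{ks} with $r_n=n^{-c}$ and $A_n=\mathcal{F}_n^c$ gives consistency. \hfill$\blacksquare$

\vspace{.6cm}
\noindent{\bf Proof of Theorem \ref{envelope}:}\\
Put $s_n=\sqrt{(1+B_n)\log n}$, so that $s_n\to\infty$, $B_n=o(s_n)$ and $s_n=o(\log n)$. Define $D_n(F)=\log\overline F(e^{s_n})-\log\overline F(e^{s_n+1})$. For $F$ in the sieve and large $n$,
\[
|D_n(F)-\alpha_+(F)|=\Big|\int_{s_n}^{s_n+1}h_F(e^t)\,\ud t\Big|\leq\frac{B_n}{s_n}\to0.
\]
Since $L_{F_0}$ is slowly varying, $D_n(F_0)\to\alpha_0$ and $\overline F_0(e^{s_n+1})=n^{-o(1)}$. The latter shows that $\overline F/\overline F_0\to1$ at both thresholds, uniformly over $\|F-F_0\|\leq n^{-c}$. Hence $D_n(F)-D_n(F_0)\to0$ uniformly over such $F$. This proves (S), and Theorem \ref{general} gives the rest. \hfill$\blacksquare$

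\vspace{.6cm}
\noindent{\bf Proof of Proposition \ref{counter1}:}\\
For $x\geq1$ and integers $j\geq2$, let
\[
\overline F_0(x)=x^{-2},\qquad\overline F_j(x)=j^{-1}x^{-1}+(1-j^{-1})x^{-2}.
\]
Take $B_n=\overline\alpha_n=2+(\log n)^{1/3}$, $\tau_n=1$, $x_0=e$ and $c_L=1/2$. Let $\Pi_n$ give $F_j$ mass proportional to $2^{-j}$ for $2\leq j\leq B_n$. Every $F_j$ has index $1$, so the posterior is concentrated on that value. We have $L_{F_j}(x)=j^{-1}+(1-j^{-1})/x$, whence $L_{F_j}(e)\geq1/e$ and $|h_{F_j}(x)|\leq j/x\leq B_n(\log x)^{-2}$ for $x\geq e$. Thus (i)--(iv) hold, and Theorem \ref{envelope} gives (UT). Finally, $f_j\geq(1-1/j)f_0$, so each $\mathcal{K}(r)$ contains some $F_j$. This $F_j$ has prior mass at least $2^{-j}$ for large $n$, which gives (KL). \hfill$\blacksquare$

\vspace{.6cm}
\noindent{\bf Proof of Theorem \ref{pareto}:}\\
(a) Let $w=\min(w_0,\underline w_n)$. The survival functions of $F_0$ and of any $F$ from the model lie between $wx^{-\alpha}$ and $x^{-\alpha}$ on $x\geq1$, with $\alpha=\alpha_0$ and $\alpha=\alpha_1$ respectively. In particular $\alpha_+(F)=\alpha_1$. If $|\alpha_1-\alpha_0|\geq\epsilon$, evaluating both functions at $x=(2/w)^{1/\epsilon}$ gives
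\[
\|F-F_0\|\geq x^{-\min(\alpha_0,\alpha_1)}(w-x^{-\epsilon})\geq(w/2)^{1+\alpha_0/\epsilon}=n^{-o(1)}.
\]
So (S) holds with the whole model as the sieve.

\medskip
\noindent(b) Let $\eta>0$ be small, and let $C$ denote constants that do not depend on $\eta$ or $n$. We use the inequality
\begin{equation}\label{shift}
k(x;u')\geq x^{-(u'-u)}k(x;u),\qquad u'\geq u,\ x\geq1.
\end{equation}
Starting at its left endpoint, cover the support of $H^*$ by $N\leq C/\eta$ consecutive intervals $I_j=[t_j,t_j+\eta)$. Put $p_j=H^*(I_j)$ and $I_j'=I_j-\alpha_0+\eta$. The $I_j'$ lie in a fixed compact subset of $(0,+\infty)$. Consider the event
\begin{equation}\label{event}
\alpha_1\in[\alpha_0,\alpha_0+\eta],\qquad w_1\in[(1-\eta)w_0,w_0],\qquad H_1(I_j')\geq(1-\eta)p_j\ \text{ for all }j.
\end{equation}
On this event, $0\leq\alpha_1+u'-u\leq3\eta$ for $u\in I_j$ and $u'\in I_j'$. Then \eqref{shift} gives $f(x)\geq(1-\eta)x^{-3\eta}f_0(x)$. Since $E_{F_0}\log X\leq1/\alpha_0$, it follows that $F\in\mathcal{K}(C\eta)$.

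For large $n$, the first two requirements in \eqref{event} hold together with probability at least $\eta^2/C$. For the third we use the Poisson process that defines $H_1$. Choose a constant $T$ such that the jumps smaller than $1$ sum to at most $T$ with probability at least $1/2$, and put $L=(2N+T)/\eta$. Independently of these jumps, require the points with $v\geq1$ to consist of exactly one point in each rectangle $[1+Lp_j,2+Lp_j]\times I_j'$. For both the DP and the NGGP, $\rho[v,v+1]\geq e^{-Cv}$ when $v\geq1$. This requirement therefore has probability
\[
e^{-\rho[1,+\infty)}\prod_{j=1}^N\rho[1+Lp_j,2+Lp_j]\,H_0(I_j')\geq e^{-C(N+L)}(\eta/C)^N\geq e^{-C/\eta^2}.
\]
When both requirements on the jumps are met, the total mass is at most $T+2N+L=(1+\eta)L$, so $H_1(I_j')\geq p_j/(1+\eta)\geq(1-\eta)p_j$. Altogether $\Pi_n(\mathcal{K}(C\eta))\geq e^{-C/\eta^2}$. Taking $\eta=n^{-1/3}$ gives (PM) with $c=1/4$. \hfill$\blacksquare$

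\vspace{.6cm}
\noindent{\bf Proof of Proposition \ref{counter2}:}\\
We choose the prior so that exponents very close to $3$ are easily reached from $\alpha_1=1$, but only with tiny probability from $\alpha_1\geq2$. Put $\delta_n=\underline w_n^{1/4}$ and $N_n=\{u:|e^{-u}-e^{-3}|\leq2\sqrt{\delta_n}\}$. These intervals shrink to the point $3$.

\medskip
\noindent{\bf Step 1}: Construction of $G_\alpha$ and $H_0$.

Let $a_0=1,a_1,a_2,\ldots$ list the positive rationals other than $3$. Let $C_0=[2,3]$. Enumerate the open intervals with positive rational endpoints by $j\geq1$, and use inner regularity to choose in the $j$th a compact set $C_j$ of irrationals with positive Lebesgue measure. Let $U_j$ be the uniform distribution on $C_j$. For $j\geq1$, the compact set
\[
S_j=\bigcup_{i,l\leq j,\ a_i\geq2}\big(a_i+(\{0\}\cup C_l)\big)
\]
does not contain $3$. Hence there is $n_j\geq1$ such that $N_n\cap S_j=\emptyset$ for $n>n_j$. Put $q_j=2^{-j-1}e^{-n_j}\min(1,\min C_j)^2$ for $j\geq1$, and $q_0=1-\sum_{j\geq1}q_j\geq1/2$. Define
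\[
G_\alpha=\sum_{j\geq0}q_j\delta_{a_j},\qquad H_0=\sum_{j\geq0}q_jU_j.
\]
Both have support $[0,+\infty)$ and no mass at zero. Moreover $H_0$ is nonatomic, and $H_0(x)\leq x^2$ for $x<1$.

\medskip
\noindent{\bf Step 2}: With $r_n=4\underline w_n$, we have $\Pi_n(\mathcal{K}(r_n))\geq e^{-nr_n}$ for large $n$.

Write $\eta=\underline w_n$. In the stick-breaking representation of $\DP(1,H_0)$ \citep{Set94}, the first weight is uniform on $[0,1]$ and the first atom is an independent draw from $H_0$. So $H_1[2,2+\eta]\geq1-\eta$ with probability at least $\eta^2/2$. Independently, $\alpha_1=1$ and $w_1\leq2\eta$ with probability at least $\eta/2$. On these events \eqref{shift} gives $f(x)\geq(1-2\eta)(1-\eta)x^{-\eta}f_0(x)$. As $E_{F_0}\log X=1/3$, we get $F\in\mathcal{K}(4\eta)$ for large $n$. It remains to note that $\eta^3/4\geq e^{-4n\eta}$ for large $n$.

\medskip
\noindent{\bf Step 3}: The set $A_n=\{\alpha_+(F)\geq2,\ \|F-F_0\|\leq\delta_n\}$ has prior mass at most $4e^{-n}$ for large $n$.

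Write $\overline F(x)=\int x^{-u}\,\ud Q(u)$, where $Q=w_1\delta_{\alpha_1}+(1-w_1)H_1(\cdot-\alpha_1)$. On $A_n$,
\[
\int(e^{-u}-e^{-3})^2\,\ud Q(u)=\big[\overline F(e^2)-e^{-6}\big]-2e^{-3}\big[\overline F(e)-e^{-3}\big]\leq2\delta_n,
\]
so $Q(N_n)\geq1/2$ by Markov's inequality. The prior mean of $H_1$ is $H_0$, and conditioning $G_\alpha$ on $[0,\overline\alpha_n]$ at most doubles its masses. Therefore
\[
\Pi_n(A_n)\leq2E\big[Q(N_n)I(\alpha_1\geq2)\big]\leq4\sum_{i,l:\,a_i\geq2}q_iq_l\,I\big\{N_n\text{ meets }a_i+(\{0\}\cup C_l)\big\}.
\]
In each nonzero term, $j=\max(i,l)$ satisfies $j\geq1$ and $n_j\geq n$. The last sum is thus at most $2\sum_{j\geq1:\,n_j\geq n}q_j\leq e^{-n}$.

\medskip
By Steps 2 and 3, Lemma \ref{ks} applies. The set $A_n'$ in that lemma contains $\{\alpha_+(F)\geq2\}$, which completes the proof. \hfill$\blacksquare$

\end{document}
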